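\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Saturation for exact sequences of quiver representations]{Failure of saturation for short exact sequences of quiver representations}
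\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the saturation theorem of Knutson and Tao, three nilpotent operators form a short exact sequence as soon as their $r$-fold direct sums do for some $r\geq 1$. We show that the analogous statement is false, even up to a constant factor, for every acyclic quiver of infinite representation type. For Dynkin quivers, no factor works in all ranks: every finitely generated submonoid of $\NN^l$ is a section of the monoid of short exact sequences of an equioriented quiver of type $A$. In particular, saturation holds for only finitely many connected acyclic quivers. The examples do not depend on the ground field.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a finite-dimensional vector space with a nilpotent operator and let $N\subset M$ be an invariant subspace. The Jordan types of $N$, $M$ and $L=M/N$ are three partitions, and a triple of partitions arises in this way precisely when its Littlewood--Richardson coefficient is non-zero \cite[Chapter II]{Mac}. Taking $r$-fold direct sums multiplies the conjugate partitions by $r$. The saturation theorem of Knutson and Tao \cite{KT} can therefore be stated as follows: if there is an exact sequence
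$$0\ra N^{r}\ra M^{r}\ra L^{r}\ra 0$$
for some $r\geq 1$, then there is one for $r=1$.

This statement makes sense for the representations of any quiver $Q$. We call a triple $\TT=(N,M,L)$ of representations \emph{exact} if its members are the terms of a short exact sequence, and we write $\TT^r=(N^r,M^r,L^r)$. An integer $s\geq 1$ is a \emph{saturation factor} for $Q$ if $\TT^s$ is exact whenever $\TT^r$ is exact for some $r\geq1$. The quiver is \emph{saturated} if $1$ is a saturation factor. Saturation is necessary for the exact triples to be described by homogeneous linear inequalities, as they are in Horn's problem. Over a finite field, a triple is exact if its Hall number is non-zero, so in Dynkin and Euclidean type this is a question on the Hall polynomials of \cite{Ri,Hu}. Our purpose is to find out whether the saturation theorem extends to quivers.

There are several reasons to expect that it does. In \cite{DW} saturation is proved for the weights of semi-invariants of all acyclic quivers, and the theorem of Knutson and Tao is deduced from it (see also \cite{CBG}). In \cite{Ch} it is extended to long exact sequences of finite abelian $p$-groups. For tensor products of representations of a semisimple group, saturation holds up to a factor which is bounded independently of the rank \cite{KM}. The work closest to ours is that of Kerkmann and Reineke \cite{KR}. They consider pairs $(N,M)$ such that $N$ embeds into $M$, ask for which algebras this condition is saturated, and compare the question with the Knutson--Tao theorem on triples. They show that embeddings are saturated for equioriented quivers of type $A$, but not for the Kronecker quiver with three arrows, nor in type $D_4$ over the field with two elements.

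We show that prescribing the quotient destroys saturation for almost all quivers, over every field. Our first theorem covers infinite representation type. The essential case is the Kronecker quiver with two arrows, although its homogeneous tubes are saturated by \cite{KT}. Denote by $P_i$ its indecomposable representation of dimension vector $(i,i+1)$ and by $I$ its simple injective representation.

\begin{thma}
\begin{itemize}
\item[a)] Let $j\geq 3$ and $c=3j+2$, and consider the triple
$$\TT=\bigl(P_0\oplus P_2^{\,j}\oplus P_3,\ \ P_1\oplus P_c^{\,2},\ \ P_c\oplus I^{j}\bigr).$$
Then $\TT^r$ is exact if and only if $r\in c\,\NN+(c+1)\NN$.
\item[b)] An acyclic quiver of infinite representation type has no saturation factor.
\end{itemize}
\end{thma}

Let $Q_n$ be the quiver $1\ra 2\ra\cdots\ra n$. The second theorem shows that, as $n$ grows, the set of exact multiples of a triple can be any submonoid of $\NN$. More generally, we have the following.

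\begin{thmb}
Let $\Gamma\subset\NN^l$ be a finitely generated submonoid.
\begin{itemize}
\item[a)] There exist $n$ and triples $\TT_1,\dots,\TT_l$ of representations of $Q_n$ such that
$$\TT_1^{r_1}\oplus\cdots\oplus\TT_l^{r_l}\ \text{ is exact }\iff (r_1,\dots,r_l)\in\Gamma.$$
The number $n$ and the multiplicities of the indecomposables in the $\TT_i$ do not depend on the ground field.
\item[b)] Over an algebraically closed field, such triples exist for every wild acyclic quiver.
\end{itemize}
\end{thmb}

The last theorem draws the consequences for Dynkin quivers.

\begin{thmc}
\begin{itemize}
\item[a)] There is a constant $\varepsilon>0$ such that any saturation factor for a connected Dynkin quiver with $n$ vertices is divisible by all positive integers up to $\varepsilon\sqrt n$.
\item[b)] Only finitely many connected acyclic quivers are saturated, and all of them are Dynkin.
\end{itemize}
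\end{thmc}

Failures of saturation are known for Betti diagrams \cite{Er} and for Schubert coefficients \cite{PR}. Theorem B is a universality statement of the kind proved in \cite{DO} for transportation polytopes. We do not determine which Dynkin quivers are saturated.

We proceed as follows. Section \ref{Sec:setup} fixes the notation, and Section \ref{Sec:methods} collects the embeddings of categories and the exact sequences that we need. Theorem A is proved in Section \ref{Sec:Kronecker}. In Section \ref{Sec:A} we translate a routing problem in planar networks into exactness of triples and deduce Theorems B and C. Section \ref{Sec:flags} gives an application to triples of flags.

\section{Setup}\label{Sec:setup}

Throughout, $\kk$ is an arbitrary field and $\NN=\{0,1,2,\dots\}$. Quivers are finite, and $\rep Q$ is the category of finite-dimensional representations of $Q$ over $\kk$.

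\begin{definition}
A triple $\TT=(N,M,L)$ of objects of $\rep Q$ is \emph{exact} if there exists an exact sequence $0\ra N\ra M\ra L\ra 0$.
\end{definition}

Direct sums of triples are formed termwise. A direct sum of exact triples is exact, so the integers $r\geq 0$ for which $\TT^r$ is exact form a submonoid of $\NN$.

The indecomposable representations of $Q_n$ are the interval modules $U_{a,e}$, for $1\leq a\leq e\leq n$, which are one-dimensional at the vertices $a,\dots,e$ and zero elsewhere. We say that $U_{a,e}$ starts at $a$ and ends at $e$. We also view a representation of $Q_n$ as a graded $\kk[z]$-module. Then $U_{a,e}$ has one generator, of degree $a$, with annihilator $(z^{e+1-a})$.

A representation $X$ of the Kronecker quiver is a pair of linear maps $\alpha,\beta:X_1\ra X_2$. The representation $P_i$ consists of the binary forms of degree $i-1$ and of degree $i$, and $\alpha,\beta$ are the multiplications by the two variables. The representations $P_0$ and $P_1$ are the indecomposable projectives, and $I$ has dimension vector $(1,0)$.

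\section{Tools from the representation theory of quivers}\label{Sec:methods}

\subsection{Change of quiver}

By an \emph{embedding} $\rep Q'\ra\rep Q$ we mean a fully faithful exact functor.

\begin{lemma}\label{Lem:transfer}
Let $\Phi$ be an embedding. A triple $\TT$ is exact if and only if $\Phi(\TT)$ is exact. In particular, a saturation factor for $Q$ is a saturation factor for $Q'$.
\end{lemma}

\begin{proof}
One implication is exactness of $\Phi$. For the other, the maps of an exact sequence with terms $\Phi(\TT)$ come from $\rep Q'$ because $\Phi$ is full, and a faithful exact functor reflects exactness.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{Lem:embed}
\begin{enumerate}
\item If $Q$ is acyclic and of infinite representation type, then the category of representations of the Kronecker quiver embeds into $\rep Q$.
\item If $Q$ is a connected Dynkin quiver with at least $2n$ vertices, then $\rep Q_n$ embeds into $\rep Q$.
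\end{enumerate}
\end{lemma}

\begin{proof}
Extension by zero from a subquiver is an embedding. In (1) we may therefore assume that $Q$ is Euclidean. Choose an extending vertex $e$ which is a source or a sink. Let $Y$ be the indecomposable representation of the Dynkin quiver $Q\setminus\{e\}$ corresponding to the highest root. Then $\End(Y)=\kk$, and the dimensions of $Y$ at the other ends of the arrows at $e$ add up to $2$. Consider the representations of $Q$ with a space $V$ at $e$ and with restriction $Y\otimes W$ to $Q\setminus\{e\}$. Such a representation is given by two linear maps $V\ra W$, or by two linear maps $W\ra V$ if $e$ is a sink. Since $\End(Y)=\kk$, the morphisms between them are the morphisms of Kronecker representations.

In (2), the quiver $Q$ contains a subquiver of type $A$ with at least $2n-2$ arrows. Choose $n-1$ of them pointing in the same direction, and represent its other arrows by identity maps.
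\end{proof}

\subsection{Some exact sequences}

\begin{lemma}\label{Lem:cut}
For the Kronecker quiver there are exact sequences
\begin{enumerate}
\item $0\ra P_0^{\,c-1}\ra P_1^{\,c}\ra P_c\ra 0$ for all $c\geq 1$;
\item $0\ra P_{e_1}\oplus\cdots\oplus P_{e_k}\ra P_c\ra I^{k-1}\ra 0$ whenever $\sum_i(e_i+1)=c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sequence is the minimal projective resolution of $P_c$. For the second, divide the $c+1$ monomials of degree $c$, ordered by the exponent of the first variable, into consecutive groups of sizes $e_i+1$. Multiplication by a suitable monomial embeds $P_{e_i}$ into $P_c$ and maps its space at the sink onto the span of the $i$-th group. The sum of these embeddings is bijective at the sink. It is injective at the source because $\alpha$ is injective on each $P_{e_i}$. The cokernel is concentrated at the source and has dimension $k-1$.
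\end{proof}

For $Q_n$ we need the graded version of the embeddings of cyclic submodules described by Kaplansky \cite{Ka}.

\begin{lemma}\label{Lem:pole}
Let $1\leq a_k<\cdots<a_1\leq e_0<e_1<\cdots<e_k\leq n$. Then there is an exact sequence
$$0\ra U_{e_0+1,\,e_k}\ra\bigoplus_{i=1}^kU_{a_i,\,e_i}\ra\bigoplus_{i=1}^kU_{a_i,\,e_{i-1}}\ra 0.$$
\end{lemma}

\begin{proof}
Let $m_i$ generate $U_{a_i,e_i}$ and put $w_i=\sum_{j\geq i}z^{a_i-a_j}m_j$. The middle term is generated by the $w_i$, with defining relations
$$z^{e_i+1-a_i}w_i=z^{e_i+1-a_{i+1}}w_{i+1}\quad(i<k),\qquad z^{e_k+1-a_k}w_k=0.$$
The element $z^{e_0+1-a_1}w_1$ generates a copy of $U_{e_0+1,e_k}$. Setting it equal to zero gives $z^{e_{i-1}+1-a_i}w_i=0$ for all $i$, by induction on $i$. Conversely, these equations imply the relations above. This identifies the quotient.
\end{proof}

\section{Exact triples -- quivers of infinite type}\label{Sec:Kronecker}

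In this section we prove Theorem A. We fix $j\geq 3$ and $c=3j+2$, and write $(N,M,L)$ for the triple $\TT$ of the theorem.

\subsection{The obstruction}

\begin{proposition}\label{Prop:Knec}
If $\TT^r$ is exact, then $r\in c\,\NN+(c+1)\NN$.
\end{proposition}

\begin{proof}
To a Kronecker representation $X$ we attach the map of vector bundles
$$y\alpha-x\beta:\ X_1\otimes\OO(-1)\ra X_2\otimes\OO$$
on the projective line with coordinates $x,y$. For $P_i$ it is injective with cokernel $\OO(i)$. For $I$ it has kernel $\OO(-1)$ and cokernel zero. By the snake lemma, an exact sequence with terms $\TT^r$ gives an exact sequence
$$0\ra\OO(-1)^{jr}\ra\OO^r\oplus\OO(2)^{jr}\oplus\OO(3)^r\stackrel{\psi}{\longrightarrow}\OO(1)^r\oplus\OO(c)^{2r}\ra\OO(c)^r\ra 0.$$
The image $\KK$ of $\psi$ is a globally generated vector bundle of rank $2r$ and degree $(c+1)r$. It is thus a direct sum of line bundles of non-negative degrees. Let $\KK^+$ be the sum of those of degree at least $2$.

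The subbundle $\KK^+$ has no non-zero map to $\OO(1)$, so it lies in $\KK\cap\OO(c)^{2r}$. This intersection is the kernel of a constant matrix $\OO(c)^{2r}\ra\OO(c)^r$. It is therefore isomorphic to $\OO(c)^{r+a}$ for some $a\geq 0$, and in particular it lies in $\KK^+$. Hence
$$\KK\simeq\OO(c)^{r+a}\oplus\OO(1)^{e}\oplus\OO^{f}$$
for some $e,f\geq 0$. Comparing ranks and degrees, we find
\begin{equation}\label{Eq:rankdeg}
e+f=r-a,\qquad r=ca+e.
\end{equation}

Since $H^1(\OO(-1))=0$, every global section of $\KK$ lifts along $\psi$, and so does every global section of the direct summand $\KK/\KK^+$. The summands $\OO(2)$ and $\OO(3)$ map to zero in $\KK/\KK^+$. Thus $H^0(\OO^r)$ surjects onto $H^0(\KK/\KK^+)$, which gives $2e+f\leq r$. By \eqref{Eq:rankdeg} this means $e\leq a$, and then $r=(a-e)c+e(c+1)$.
\end{proof}

\subsection{Construction of exact sequences}

\begin{proposition}\label{Prop:Ksuf}
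The triples $\TT^c$ and $\TT^{c+1}$ are exact.
\end{proposition}

\begin{proof}
Let $r=c+e$ with $e\in\{0,1\}$, and put
$$K=P_c^{\,r+1}\oplus P_1^{\,e}\oplus P_0^{\,c-1}.$$
Adding split sequences to the one of Lemma \ref{Lem:cut} (1), we obtain an embedding of $K$ into $M^r=P_1^{\,c+e}\oplus P_c^{\,2r}$ with quotient $P_c^{\,r}$.

Next we embed $N^r=P_0^{\,r}\oplus P_2^{\,jr}\oplus P_3^{\,r}$ into $K$. We map $c-1$ copies of $P_0$ isomorphically onto $P_0^{\,c-1}$. If $e=1$, we embed the other two copies into $P_1$ by Lemma \ref{Lem:cut} (2). Call $i+1$ the size of $P_i$. The remaining summands of $N^r$ have total size
$$(1-e)+3jr+4r=(1-e)+(c+2)r=(r+1)(c+1).$$
We divide them into $r+1$ groups, each of total size $c+1=3j+3$.

If $e=1$, there are $3j+3$ copies of $P_3$, and we put three of them into each of the first $j+1$ groups. If $e=0$, there are $3j+2$ copies of $P_3$ and one of $P_0$. We put three copies of $P_3$ into each of the first $j$ groups, and $P_3^{\,2}\oplus P_0$ into the next one. In both cases every group now has size $0$, $9$ or $12$. Since $c+1$ is a multiple of $3$ and $c+1\geq 12$, the copies of $P_2$ fill all groups up to size $c+1$.

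By Lemma \ref{Lem:cut} (2), each group embeds into one copy of $P_c$. Altogether we get $N^r\subset K$ with quotient concentrated at the source. Comparing dimension vectors gives $K/N^r\simeq I^{jr}$. The exact sequence
$$0\ra I^{jr}\ra M^r/N^r\ra P_c^{\,r}\ra 0$$
splits because $I$ is injective. Hence $M^r/N^r\simeq L^r$.
\end{proof}

\subsection{Proof of Theorem A}

Part a) follows from Propositions \ref{Prop:Knec} and \ref{Prop:Ksuf}, since the exact multiples form a monoid. Given $s\geq 1$, choose $j$ with $c>s$. Then $\TT^c$ is exact and $\TT^s$ is not, so $s$ is not a saturation factor for the Kronecker quiver. Part b) now follows from Lemmas \ref{Lem:transfer} and \ref{Lem:embed}. \qed

\begin{example}
For $j=3$ we obtain the triple
$$\bigl(P_0\oplus P_2^{\,3}\oplus P_3,\ P_1\oplus P_{11}^{\,2},\ P_{11}\oplus I^3\bigr),$$
with dimension vectors $(9,14)$, $(23,26)$ and $(14,12)$. Its $r$-th multiple is exact for $r=11,12,22,23,24,33,\dots$, and the largest exception is $r=109$.
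\end{example}

\section{Exact triples -- quivers of type \texorpdfstring{$A$}{A}}\label{Sec:A}

Theorem B is proved in two steps. We first attach to certain networks a triple which is exact precisely when given numbers of paths can be routed through the network. We then construct networks whose routings are the solutions of a system of linear inequalities.

\subsection{Cascades}

Consider a finite directed graph with vertices listed as
$$\sigma_1,\dots,\sigma_q,\ v_1,\dots,v_\nu,\ \tau_1,\dots,\tau_q\qquad(q\geq1),$$
such that every edge points forward in this list. We assume that each \emph{source} $\sigma_j$ has exactly one edge, which leaves it, that each \emph{sink} $\tau_j$ has exactly one edge, which enters it, and that no \emph{node} $v_k$ is isolated. An edge \emph{bypasses} $v_k$ if its tail is listed before $v_k$ and its head after $v_k$.

\begin{definition}
A \emph{cascade} is such a graph with a total order on its edges such that, for every node $v$,
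\begin{itemize}
\item[(C1)] each edge leaving $v$ is smaller than each edge entering $v$;
\item[(C2)] no edge bypassing $v$ lies between two edges incident with $v$.
\end{itemize}
A \emph{capacity} is a function $\kappa$ from the edges to $\NN$ which takes the same value $d_j$ on the edges at $\sigma_j$ and at $\tau_j$. A \emph{routing} consists of $d_j$ directed paths from $\sigma_j$ to $\tau_j$ for each $j$, such that every edge $a$ is used at most $\kappa(a)$ times in total.
\end{definition}

We now define the triple of a cascade with a capacity $\kappa$. At each node $v$ we add two half-edges:
\begin{itemize}
\item an \emph{inlet}, which enters $v$, and whose capacity is the total capacity of the edges leaving $v$;
\item an \emph{outlet}, which leaves $v$, and whose capacity is the total capacity of the edges entering $v$.
\end{itemize}
Edges, inlets and outlets are called \emph{channels}. At every node, the entering channels and the leaving channels have the same total capacity. We extend the total order to all channels. The inlet of $v$ is placed above the largest edge incident with $v$ and the outlet below the smallest one, in both cases with no edge in between. We number the channels $1,\dots,p$ in increasing order. By (C1), the numbers decrease along every directed path.

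Put
$$g_j=p+1+j\ \ (0\leq j\leq q),\qquad t_k=g_q+2(k-1)\ \ (1\leq k\leq\nu+1),$$
$$f_j=t_{\nu+1}+j-1\ \ (1\leq j\leq q),\qquad n=f_q=p+2q+2\nu.$$
To each channel $a$ we assign an interval $[b(a),e(a)]$ by
$$b(a)=\begin{cases}g_0&\text{if $a$ is an inlet},\\ g_j&\text{if $a$ leaves $\sigma_j$},\\ t_k+1&\text{if $a$ leaves $v_k$},\end{cases}
\qquad
e(a)=\begin{cases}t_k&\text{if $a$ enters $v_k$},\\ f_j&\text{if $a$ enters $\tau_j$},\\ t_k+1&\text{if $a$ is the outlet of $v_k$}.\end{cases}$$
Then $a\leq p<b(a)\leq e(a)$. We say that $a$ is \emph{active} at $t$ if $b(a)\leq t\leq e(a)$. Writing $o_k$ for the outlet of $v_k$, we define the triple $\TT(\kappa)=(N,M,L)$ of representations of $Q_n$ by
\begin{equation}\label{Eq:triple}
\begin{gathered}
N=\bigoplus_{j=1}^qU_{g_j,f_j}^{\,d_j}\oplus\bigoplus_{k=1}^\nu U_{g_0,t_k+1}^{\,\kappa(o_k)},\\
M=\bigoplus_{a=1}^pU_{a,e(a)}^{\,\kappa(a)},\qquad L=\bigoplus_{a=1}^pU_{a,b(a)-1}^{\,\kappa(a)}.
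\end{gathered}
\end{equation}
Note that $n$ does not depend on $\kappa$ and that $\TT(\kappa+\kappa')=\TT(\kappa)\oplus\TT(\kappa')$.

\begin{theorem}\label{Thm:cascade}
The triple $\TT(\kappa)$ is exact if and only if the cascade has a routing for the capacity $\kappa$.
\end{theorem}

In both directions we use the fact that a non-negative integral flow in an acyclic graph is a sum of paths.

\subsection{Proof of Theorem \ref{Thm:cascade}: From routings to sequences}

Suppose that a routing is given. It uses the edges at the sources and sinks to their full capacity. The unused capacities of the channels form a flow which is conserved at every node, so this flow is a sum of paths from inlets to outlets. Adding these paths to the routing, we obtain a family of paths which uses every channel $a$ exactly $\kappa(a)$ times.

The channels $a_1>\cdots>a_k$ of one path satisfy $b(a_{i+1})=e(a_i)+1$. By Lemma \ref{Lem:pole}, the triple
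$$\Bigl(U_{b(a_1),e(a_k)},\ \bigoplus_iU_{a_i,e(a_i)},\ \bigoplus_iU_{a_i,b(a_i)-1}\Bigr)$$
is exact. The direct sum of these triples over all paths is $\TT(\kappa)$.

\subsection{Proof of Theorem \ref{Thm:cascade}: From sequences to routings}

Suppose that $N\subset M$ and $M/N\simeq L$. All representations are taken to be zero at the vertices $0$ and $n+1$. For $g_0\leq t\leq n+1$ we consider two increasing filtrations of the vector space $N_t$:
\begin{align*}
F_a(t)&=N_t\cap\im(M_a\ra M_t)&&(0\leq a\leq p),\\
G_j(t)&=\im(N_{\min(g_j,t)}\ra N_t)&&(0\leq j\leq q).
\end{align*}
We put $G_{-1}(t)=0$. By \eqref{Eq:triple} we have $F_p(t)=G_q(t)=N_t$. The structure map $z:N_t\ra N_{t+1}$ respects both filtrations.

The space $F_a(t)$ is the kernel of the surjection from $\im(M_a\ra M_t)$ onto $\im(L_a\ra L_t)$. Reading off the dimensions of these images from \eqref{Eq:triple}, we get
\begin{equation}\label{Eq:dimF}
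\dim F_a(t)/F_{a-1}(t)=\begin{cases}\kappa(a)&\text{if $a$ is active at $t$},\\0&\text{otherwise}.\end{cases}
\end{equation}
Let $y_t(a,j)$ be the dimension of the image of $F_a(t)\cap G_j(t)$ in $F_a(t)/F_{a-1}(t)$. Then
\begin{equation}\label{Eq:sumy}
\sum_ay_t(a,j)=\dim G_j(t).
\end{equation}
The \emph{content} of $a$ at $t$ is the vector of non-negative integers
$$x_t(a,j)=y_t(a,j)-y_t(a,j-1),\qquad 0\leq j\leq q.$$
Its entries add up to $\kappa(a)$ if $a$ is active at $t$. We say that $a$ is \emph{of colour $j$} at $t$ if all entries other than the $j$-th vanish.

\begin{lemma}\label{Lem:mono}
If $a$ is active at $t$ and at $t+1$, then $y_t(a,j)\leq y_{t+1}(a,j)$ for all $j$.
\end{lemma}

\begin{proof}
The space $F_a(t)/F_{a-1}(t)$ is a subspace of $\im(M_a\ra M_t)/\im(M_{a-1}\ra M_t)$. The map induced by $z$ on the latter quotient is injective, because no summand of $M$ starts at $a$ and ends at $t$. Thus $F_a(t)/F_{a-1}(t)$ injects into $F_a(t+1)/F_{a-1}(t+1)$, compatibly with the filtrations induced by $G$.
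\end{proof}

\begin{lemma}\label{Lem:content}
\begin{enumerate}
\item The content of a channel is the same at all $t$ at which it is active.
\item Inlets and outlets are of colour $0$. The edges at $\sigma_j$ and $\tau_j$ are of colour $j$.
\item At each node, the entering channels and the leaving channels have the same total content.
\end{enumerate}
\end{lemma}

\begin{proof}
At $t=g_0$ the active channels are the inlets. They are of colour $0$ since $G_0(g_0)=N_{g_0}$, and by Lemma \ref{Lem:mono} they remain so while they are active. Each step from $t$ to $t+1$, for $g_0\leq t\leq n$, is of one of the following three kinds.

\emph{Case 1: $t=g_{j-1}$ with $1\leq j\leq q$.} The edge $a_0$ at $\sigma_j$ becomes active, and all active channels stay active. For $i<j$ we have $\dim G_i(t+1)=\dim G_i(t)$. So \eqref{Eq:sumy} and Lemma \ref{Lem:mono} force $y_{t+1}(a,i)=y_t(a,i)$ for $a\neq a_0$, and $y_{t+1}(a_0,i)=0$. Since $G_{j-1}(t)=N_t$ and $G_j(t+1)=N_{t+1}$, the old channels keep their contents and $a_0$ is of colour $j$.

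\emph{Case 2: $t=t_k+1$ with $k\leq\nu$, or $t=f_j$.} In the first situation put $j=0$. Exactly one channel $a_0$ stops being active, namely the outlet of $v_k$ or the edge at $\tau_j$, and none becomes active. By \eqref{Eq:triple}, the spaces $G_i(t)$ and $G_i(t+1)$ vanish for $i<j$, and $\dim G_i(t+1)=\dim G_i(t)-\kappa(a_0)$ for $i\geq j$. For $i\geq j$ we therefore have
$$\sum_{a\neq a_0}y_{t+1}(a,i)=\dim G_i(t)-\kappa(a_0)\leq\dim G_i(t)-y_t(a_0,i)=\sum_{a\neq a_0}y_t(a,i).$$
By Lemma \ref{Lem:mono}, equality holds term by term. Hence the channels $a\neq a_0$ keep their contents. Moreover $y_t(a_0,j)=\kappa(a_0)$, so $a_0$ is of colour $j$.

\emph{Case 3: $t=t_k$ with $k\leq\nu$.} The channels entering $v_k$ stop being active, and those leaving $v_k$ become active. All of them lie in the interval $[a^-,a^+]$, where $a^-$ is the outlet and $a^+$ the inlet of $v_k$. By \eqref{Eq:triple}, the map $z:N_t\ra N_{t+1}$ is bijective and takes $G_j(t)$ onto $G_j(t+1)$ for all $j$.

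For $a<a^-$ and for $a\geq a^+$, formula \eqref{Eq:dimF} shows that $F_a(t)$ and $F_a(t+1)$ have the same dimension, so $zF_a(t)=F_a(t+1)$. It follows that the channels outside $[a^-,a^+]$ keep their contents, and that the total content of the channels in $[a^-,a^+]$ does not change.

Consider a channel in this interval which is active at $t$ or at $t+1$ and is not incident with $v_k$. It is active at both, so it is not an outlet. If it were an edge, it would bypass $v_k$, contradicting (C2). It is therefore an inlet and keeps its content. This proves (3) for $v_k$, and completes the proof of (1) and (2).
\end{proof}

By Lemma \ref{Lem:content}, for each $j\geq 1$ the $j$-th entries of the contents form an integral flow on the edges of the cascade. It is conserved at the nodes, has value $d_j$ at $\sigma_j$ and $\tau_j$, and vanishes at the other sources and sinks. It is thus a sum of $d_j$ paths from $\sigma_j$ to $\tau_j$. The entries of the content of $a$ add up to $\kappa(a)$, so all these paths together form a routing. This proves Theorem \ref{Thm:cascade}. \qed

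\subsection{Linear inequalities as routing problems}

We use a grid with two rows for each variable and a group of columns for each condition. This layout is familiar from hardness proofs for planar disjoint path problems \cite{Sch,Na}. Here we need a version which is valid for all values of the capacities.

\begin{proposition}\label{Prop:grid}
Let $m\geq 1$. For $h=1,\dots,H$ let $A_h,B_h$ be disjoint subsets of $\{1,\dots,m\}$, not both empty. There is a cascade, with a capacity depending additively on $(u,b_1,\dots,b_H)\in\NN^{H+1}$, which has a routing if and only if the system
\begin{equation}\label{Eq:system}
\sum_{i=1}^mx_i=u,\qquad\sum_{i\in A_h}x_i+\sum_{i\in B_h}(u-x_i)\geq b_h\quad(1\leq h\leq H)
\end{equation}
has a solution $x\in\NN^m$. The cascade has $O\bigl(m^2+m\sum_h|A_h\cup B_h|\bigr)$ edges.
\end{proposition}

\begin{proof}
We write the equation in \eqref{Eq:system} as two more inequalities of the same shape:
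\begin{align*}
A_0&=\emptyset,& B_0&=\{1,\dots,m\},& b_0&=(m-1)u,\\
A_{H+1}&=\{1,\dots,m\},& B_{H+1}&=\emptyset,& b_{H+1}&=u.
\end{align*}

\emph{The graph.} Take a rectangular grid of cells with rows $0,\dots,2m+1$, numbered from top to bottom. For $0\leq h\leq H+1$ let
$$S_h=\{2i: i\in A_h\}\cup\{2i-1:i\in B_h\}.$$
The columns are, from left to right, one initial column, blocks of $|S_0|,\dots,|S_{H+1}|$ columns, and one final column. If $S_h=\{\rho_1<\rho_2<\cdots\}$, the cell in row $\rho_k$ and in the $k$-th column of block $h$ is called a \emph{gate}.

Each cell consists of two nodes, joined by an inner edge from the first to the second. The first node receives one edge from the left and one from above. The second emits one edge to the right and one downwards. The edges on the left and upper boundary come from sources, and those on the right and lower boundary go to sinks. Sources and sinks are paired as follows.
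\begin{itemize}
\item For $1\leq i\leq m$, we require $u$ paths from the source of row $2i-1$ to the sink of row $2i$. We call them horizontal paths.
\item For $0\leq h\leq H+1$, we require $b_h$ paths from the source of the first column of block $h$ to the sink of its last column. We call them vertical paths.
\item The remaining sources and sinks are paired arbitrarily, and no paths are required.
\end{itemize}
This fixes the capacities of the boundary edges. The inner edge of a gate has capacity $u$. All other edges have capacity $mu+\sum_hb_h$, which imposes no restriction.

\emph{The order.} We list the nodes column by column from left to right, and within a column from top to bottom. At any point of this list, call an edge open if its tail has been listed and its head has not. We build the order on the edges along the way, so that just before a given cell the open edges are, in increasing order:
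\begin{enumerate}
\item the sink edges below the previous columns, from left to right;
\item the edges entering the current column from the left, from the bottom row up to the current row;
\item the edge entering the current cell from above;
\item the edges leaving the current column to the right, from the previous row up to the top row;
\item the source edges above the later columns, from left to right.
\end{enumerate}
Before the first cell, this prescribes the order of the source edges. At each node, we insert its outgoing edges directly below its smallest incoming edge, the downward edge below the rightward one. This preserves the description above. The edges entering a node are always consecutive among the open edges, and the edges bypassing it are the other open edges. Hence (C1) and (C2) hold.

\emph{A solution gives a routing.} Let $x$ solve \eqref{Eq:system}. Among the horizontal paths for $i$, we let $x_i$ descend from row $2i-1$ to row $2i$ in the final column, and the other $u-x_i$ in the initial column. A gate in row $2i$ then has room for $x_i$ more paths, and a gate in row $2i-1$ for $u-x_i$ more. So the $b_h$ vertical paths of block $h$ can be distributed among its gates. Each of them runs along row $0$ to the column of its gate, down this column, and along row $2m+1$ to its sink. It meets no other gate.

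\emph{A routing gives a solution.} Paths only move right and down. So a vertical path stays in its block, and a horizontal path stays in its two rows and descends exactly once.

Every vertical path meets a gate. Indeed, if it avoids the first $k$ gates of its block, then by induction on $k$ it enters row $\rho_k$ strictly to the right of the $k$-th column. This is impossible for $k=|S_h|$. Denoting by $\ell(\gamma)$ the number of horizontal paths through a gate $\gamma$, we conclude that
\begin{equation}\label{Eq:gates}
b_h\leq\sum_{\gamma\text{ gate of block }h}\bigl(u-\ell(\gamma)\bigr).
\end{equation}

Let $\gamma_i$ be the gate of block $0$ in row $2i-1$, and let $\gamma_i'$ be the gate of block $H+1$ in row $2i$. A horizontal path for $i$ which misses $\gamma_i$ has descended to the left of it, and so passes through $\gamma_i'$. Thus $\ell(\gamma_i)+\ell(\gamma_i')\geq u$. On the other hand, \eqref{Eq:gates} for $h=0$ and $h=H+1$ gives
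$$\sum_i\ell(\gamma_i)\leq u,\qquad\sum_i\ell(\gamma_i')\leq(m-1)u.$$
All these inequalities are therefore equalities. Put $x_i=\ell(\gamma_i)=u-\ell(\gamma_i')$. Then $\sum_ix_i=u$.

The $x_i$ paths missing $\gamma_i'$ cross the blocks $1,\dots,H$ in row $2i-1$, and the $u-x_i$ paths missing $\gamma_i$ cross them in row $2i$. So a gate of these blocks contributes at most $x_i$ to \eqref{Eq:gates} if it lies in row $2i$, and at most $u-x_i$ if it lies in row $2i-1$. Hence $x$ solves \eqref{Eq:system}.
\end{proof}

\subsection{Proofs of Theorems B and C}

We begin with Theorem B. If $\Gamma=\{0\}$, take $\TT_i=(U_{1,1},0,0)$ for all $i$. Otherwise let $\mathbf c_1,\dots,\mathbf c_K$ be non-zero generators of $\Gamma$, with coordinates $c_{k,i}$. We take one variable $x_{k,i,e}$ for each $k$, each $i$ and each $1\leq e\leq c_{k,i}$. For $\mathbf r=(r_1,\dots,r_l)\in\NN^l$ put $u=r_1+\cdots+r_l$, and impose the following conditions:
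\begin{enumerate}
\item the sum of all variables is $u$;
\item $\sum_{k,e}x_{k,i,e}\geq r_i$ for every $i$ for which this sum is non-empty;
\item if at least two variables have first index $k$, then $x+(u-x')\geq u$ whenever $x'$ follows $x$ in a fixed cyclic order of these variables;
\item if the sum in (2) is empty for some $i$, then the sum of all variables is at least $u+r_i$.
\end{enumerate}
This is a system of the form \eqref{Eq:system}, in which $u$ and the $b_h$ depend additively on $\mathbf r$.

Condition (3) says that all variables with first index $k$ have a common value $\lambda_k$. Conditions (1) and (4) give $r_i=0$ whenever the sum in (2) is empty. Then (1) forces equality in (2) for every $i$. The system is thus equivalent to $\sum_k\lambda_k\mathbf c_k=\mathbf r$, and it is solvable if and only if $\mathbf r\in\Gamma$.

Proposition \ref{Prop:grid} provides a cascade with a capacity $\kappa_{\mathbf r}$, additive in $\mathbf r$, which has a routing if and only if $\mathbf r\in\Gamma$. Let $\TT_i$ be the triple \eqref{Eq:triple} for the $i$-th unit vector. Then $\TT(\kappa_{\mathbf r})=\bigoplus_i\TT_i^{r_i}$, and part a) follows from Theorem \ref{Thm:cascade}.

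Over an algebraically closed field, a wild acyclic quiver $Q$ is strictly wild: the module category of every finite-dimensional algebra admits a fully faithful exact functor to $\rep Q$ \cite[Chapters XVIII and XIX]{SS}. So part b) follows from part a) and Lemma \ref{Lem:transfer}. \qed

\medskip
We turn to Theorem C. For $\Gamma=c\,\NN$ the system above has $m=c$ variables, and $\sum_h|A_h\cup B_h|\leq 3c$. The cascade has $O(c^2)$ edges, so the resulting triple $\TT$ is defined on a quiver $Q_{n'}$ with $n'\leq Cc^2$, for an absolute constant $C$. The triple $\TT^s$ is exact if and only if $c$ divides $s$. By Lemmas \ref{Lem:transfer} and \ref{Lem:embed}, $c$ divides every saturation factor of a connected Dynkin quiver with at least $2Cc^2$ vertices. This is part a), with $\varepsilon=(2C)^{-1/2}$. Part b) follows from the case $c=2$ together with Theorem A. \qed

\section{Exact triples -- relative positions of three flags}\label{Sec:flags}

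Representations of $Q_n$ describe relative positions of nested flags, as in \cite{BLM}. This turns Theorem B into a statement of linear algebra. For two flags $F_1\subset\cdots\subset F_{n+1}=V$ and $F'_1\subset\cdots\subset F'_{n+1}=V$, we call the matrix $(\dim F'_i\cap F_j)_{i,j}$ their relative position.

\begin{corollary}
For every non-zero submonoid $\Gamma\subset\NN$ there are integer matrices $A,B,C$ with the following property: three flags with pairwise relative positions $rA$, $rB$, $rC$ exist if and only if $r\in\Gamma$.
\end{corollary}

\begin{proof}
Suppose that $F_i\subset F'_i$ for all $i$. Then the spaces $F_i'/F_i$, for $i\leq n$, form a representation $F'/F$ of $Q_n$. We have $F'_i\cap F_j=F_j$ for $j\leq i$, and
$$\dim F'_i\cap F_j=\dim F'_i-\operatorname{rank}\bigl(F'_i/F_i\ra F'_j/F_j\bigr)\qquad\text{for }i\leq j\leq n.$$
These ranks determine a representation of $Q_n$ up to isomorphism. Thus the relative position shows whether two flags are nested. If they are, it carries the same information as the dimensions of the $F'_i$ together with the isomorphism class of $F'/F$, and it depends additively on these data.

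Submonoids of $\NN$ are finitely generated, so Theorem B gives a triple $\TT=(N,M,L)$ for $\Gamma$. Let $P$ be a projective cover of $M$. Its structure maps are injective, so it is a flag in $P_n$. Use the formulas above to define the relative positions $A,B,C$ that flags $F\subset F'\subset F''$ would have if $F''=P$, $F'/F\simeq N$, $F''/F\simeq M$ and $F''/F'\simeq L$.

Three flags with relative positions $rA,rB,rC$ are nested and give an exact sequence with terms $\TT^r$. Conversely, given such a sequence, take $F''=P^r$, and let $F$ and $F'$ be the preimages of $0$ and $N^r$ under $P^r\ra M^r$.
\end{proof}

We close with two cases which our results leave undecided. The category $\rep Q_n$ embeds into the nilpotent representations of the oriented cycle with $n$ vertices. Saturation therefore fails for long cycles, while it holds for the loop by \cite{KT}.

\begin{question}
Which Dynkin quivers are saturated over an algebraically closed field? Are the nilpotent representations of the oriented cycle with two vertices saturated?
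\end{question}

\end{document}
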